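# The Wang–Yau energy of gravitational waves in a convex region

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wang–Yau quasilocal energy has been proposed as the starting point for defining the energy of gravitational waves. We evaluate it at second order about Minkowski spacetime for every strictly convex region, every wavelength and every observer velocity. The result is a sum of two minima over potentials of the Weyl tensor, and it is manifestly gauge invariant and positive definite. Its volume part defines a wave energy that is superadditive and causal and has the Bel–Robinson, Isaacson and ADM limits. The remaining surface contribution persists at short wavelengths. For exact plane waves of bounded curvature, the Wang–Yau energy of a round sphere is asymptotic to 5/4 of the Isaacson energy.

## I. INTRODUCTION

Gravitational waves (GWs) carry energy, but general relativity assigns that energy no local density. Isaacson's effective tensor [1] requires an average over many wavelengths. The second variation of the ADM energy [2] requires all of space. Linearized gravity has positive densities of Maxwell type [3,4], but these depend on a gauge.

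Quasilocal energies instead attach a number to a closed surface. Those of Brown and York [5], Liu and Yau [6], and Wang and Yau [7] compare the surface with an isometric copy in flat space. Cai, Yang and Zhao [8] proposed to obtain the energy of GWs as the part of the Wang–Yau energy that depends on a tensor component $h$ of the metric. They evaluated it at second order for an observer at rest. After setting a surface integral to zero and equating the kinetic and gradient terms, they found ($G=c=1$)

$$\frac1{32\pi}\int_V|\dot h|^2 .\tag{1}$$

The closest other results concern special surfaces or other masses. Chen, Wang and Yau computed the Wang–Yau energy of small vacuum spheres, finding the Bel–Robinson tensor plus an extra term [9]. They also treated unit spheres far from a perturbed black hole [10]. Miao, Tam and Xie computed the second variation with respect to the observer in a fixed spacetime [11]. Jezierski, Kijowski and Waluk expanded the Hawking mass of round spheres to second order, with a gauge-dependent boundary term [12]. Recent work on the nonlinear Wang–Yau energy concerns positivity and rigidity [13]. To our knowledge, its value for a general wave in a finite region has not been found.

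In this paper we answer three questions.

1. What is the second-order Wang–Yau energy of an arbitrary vacuum field in a convex region? Theorem 1 gives it for all observer velocities.
2. Which part of it behaves as an energy of waves? Theorem 2 identifies such a part, without a preferred tetrad or background 3-metric.
3. Does the full energy reduce to Eq. (1) for short waves? Theorem 3 shows in the nonlinear theory that it does not, and gives the correct limit.

## II. QUASILOCAL ENERGY

Let $V$ be a spacelike 3-ball in a vacuum spacetime, with metric $\gamma$, future normal $n$ and extrinsic curvature $K=\nabla n$. Its boundary $S$ has metric $\sigma$, gradient $D$, Gauss curvature $\mathcal K$, outward normal $\nu$ and second fundamental form $\chi$. Put $H=\operatorname{tr}\chi$ and $P=H\sigma-\chi$, and assume $H>|\operatorname{tr}_SK|$.

A metric of positive curvature on $S$ has a convex isometric embedding in $\mathbb R^3$. The embedding is unique up to rigid motions and can be chosen to depend smoothly on parameters [14]. Let $M(\sigma)$ be its total mean curvature. Under a displacement $W$ of a closed surface in $\mathbb R^3$,

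$$\delta M=2\oint\mathcal K\,W\cdot\nu=\frac12\oint P^{ab}\delta\sigma_{ab}.\tag{2}$$

An observer is a function $\tau$ on $S$ for which $\sigma+d\tau^2$ has positive curvature. If $\hat X$ embeds this metric in $\mathbb R^3$, then $X=(\tau,\hat X)$ embeds $\sigma$ in Minkowski spacetime. Put $J=(1+|D\tau|^2)^{1/2}$. For orthonormal normals $(\check n,\check u)$, outward and future directed respectively, define

$$\mathfrak h=J\operatorname{div}_S\check n-\langle\nabla_{D\tau}\check n,\check u\rangle .$$

On $X(S)$ the normals are fixed by $\partial_t=J\check u-D\tau$, and we write $\bar{\mathfrak h}$ for the resulting density. On the physical surface they are fixed by $J\operatorname{div}_S\check u=\Delta_S\tau$. The Wang–Yau energy is [7]

$$E_{\rm WY}(\tau)=\frac1{8\pi}\oint(\bar{\mathfrak h}-\mathfrak h),\qquad\text{where}\quad \oint\bar{\mathfrak h}=M(\sigma+d\tau^2).\tag{3}$$

Identify the tangent planes of $X(S)$ and $S$, and also their normal pairs. This carries the Cartesian frame to a physical frame $(\hat e_0,\hat e_i)$ along $S$, which satisfies

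$$\hat e^\mu|_{TS}=dX^\mu,\qquad \operatorname{div}_S\hat e_0=0.\tag{4}$$

Extend it over $V$ as an orthonormal frame, and call the result a *matched frame*. The connection forms of a frame are defined by $\nabla e_0=k^ie_i$ and $\nabla e_l=k^le_0+\epsilon_{ijl}\omega^je_i$. They obey

$$de^0=-k^i\wedge e^i,\qquad de^i=-k^i\wedge e^0-\epsilon_{ijl}\,\omega^j\wedge e^l.\tag{5}$$

The next lemma is Sparling's identity in a matched frame. Related forms appear in Ref. [15].

**Lemma 1.** $8\pi E_{\rm WY}=-\int_V\Sigma$, where

$$\Sigma=\tfrac12\epsilon_{ijl}(\hat\omega^i\wedge\hat\omega^j+\hat k^i\wedge\hat k^j)\wedge\hat e^l+\hat\omega^i\wedge\hat k^i\wedge\hat e^0.\tag{6}$$

*Proof.* Take an oriented orthonormal basis $t_1,t_2$ of $TS$ with $D\tau=st_1$. There is an oriented orthonormal triad $\hat t_i$, orthogonal to $\hat e_0$, with

$$t_1=s\hat e_0+J\hat t_1,\quad t_2=\hat t_2,\quad \check u=J\hat e_0+s\hat t_1,\quad\check n=\hat t_3 .$$

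The normal $\check n$ has the same components in both spacetimes, so only connection terms survive in $\mathfrak h-\bar{\mathfrak h}$. Since $Jt_1-s\check u=\hat t_1$,

$$\mathfrak h-\bar{\mathfrak h}=(\hat\omega(t_1)\times\hat t_3)\cdot\hat t_1+J(\hat\omega(t_2)\times\hat t_3)\cdot\hat t_2=(\hat\omega^i\wedge\hat e^i)(t_1,t_2).$$

Let $F^i=d\hat\omega^i+\frac12\epsilon_{ijl}(\hat\omega^j\wedge\hat\omega^l-\hat k^j\wedge\hat k^l)$ be the rotational part of the curvature. Equation (5) gives $d(\hat\omega^i\wedge\hat e^i)=F^i\wedge\hat e^i+\Sigma$. The form $F^i\wedge\hat e^i$ is dual to a row of the Einstein tensor and vanishes in vacuum. Stokes' theorem completes the proof. ∎

## III. GRAVITATIONAL WAVES

From now on $V\subset\mathbb R^3$ is compact, with smooth boundary and $\chi>0$. Unless indicated otherwise, $\nu,\chi,H,P$ take their flat values. Consider a smooth family of vacuum data $\gamma=\delta+O(\varepsilon)$, $K=\varepsilon K_1+O(\varepsilon^2)$.

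We identify a 2-tensor $a$ with the 1-forms $a^j=a_{ij}dx^i$ and write

$$(\operatorname{curl}a)_{ij}=\epsilon_{ilm}\partial_la_{mj},\quad(\nabla\theta)_{ij}=\partial_i\theta_j,\quad(a\times v)_{ij}=\epsilon_{jlm}a_{il}v_m .$$

On $S$, $a_\nu$ is the tangential 1-form $a(\cdot,\nu)$. The boundary value of a vector field $\theta$ is split into tangential and normal parts, $\Theta+\phi\nu$.

Let $\mathcal E$ be the first-order Ricci tensor of $\gamma$, and let $\mathcal B=\operatorname{curl}K_1$. These are the electric and magnetic parts of the linearized Weyl tensor. They are gauge invariant and transverse-traceless (TT). In any frame that is Cartesian at $\varepsilon=0$, the first-order connection satisfies

$$\operatorname{curl}\omega=\mathcal E,\qquad\operatorname{curl}k=\mathcal B .$$

A *potential* of a tensor $C$ is a symmetric traceless tensor $a$, smooth on $V$, with $\operatorname{curl}a=C$. For a TT strain $h$, the fields $\frac12\operatorname{curl}h$ and $\frac12\dot h$ are potentials of $\mathcal E$ and $\mathcal B$. They are the Maxwell-type variables of Ref. [4].

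**Lemma 2.** Suppose $\operatorname{curl}a$ is traceless. Then $a+\nabla\theta$ is symmetric and traceless for some smooth $\theta$. One may require $\phi=0$ if $\int_V\operatorname{tr}a=0$. Alternatively, one may require $\Theta=0$ if $a|_{TS}$ is symmetric. Two potentials of the same tensor differ by $\nabla^2N$ with $N$ harmonic.

*Proof.* Put $w_m=\epsilon_{mij}a_{ij}$, so that $\operatorname{div}w=\operatorname{tr}\operatorname{curl}a=0$. We need $\operatorname{curl}\theta=-w$ and $\operatorname{div}\theta=-\operatorname{tr}a$. The Poincaré lemma solves the first equation, and adding a gradient solves the second. A Neumann condition gives $\phi=0$. If $a|_{TS}$ is symmetric, then $w\cdot\nu=0$, so $\Theta$ is closed and hence exact. A Dirichlet condition then gives $\Theta=0$. Finally, a curl-free symmetric traceless tensor is the Hessian of a harmonic function. ∎

Together with the Poincaré lemma, this shows that $\mathcal E$, $\mathcal B$ and $\mathcal B+\mathcal E\times v$ have potentials for every constant $v$.

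Define

$$q(a,b)=\int_V(a_{ji}b_{ij}-\operatorname{tr}a\operatorname{tr}b),\qquad q(a)=q(a,a).$$

On potentials $q$ is the $L^2$ product. Integration by parts gives

$$q(a,\nabla\theta)=\oint[a(\Theta,\nu)-\phi\operatorname{tr}_Sa]-\int_V\theta\cdot\delta a,\tag{7}$$

where $(\delta a)_m=\partial_ja_{mj}-\partial_m\operatorname{tr}a=\epsilon_{mlj}(\operatorname{curl}a)_{lj}$. In particular, potentials of a symmetric tensor are TT. On $S$ we have

$$(\nabla\theta)_\nu=D\phi-\chi\Theta,\qquad\operatorname{tr}_S\nabla\theta=\operatorname{div}_S\Theta+H\phi,\tag{8}$$

and therefore

$$q(\nabla\theta)=\oint[2\Theta\cdot D\phi-\chi(\Theta,\Theta)-H\phi^2].\tag{9}$$

We do not split off a Coulomb part of the field, because every Weyl field on $V$ is the restriction of a free wave packet (cf. Ref. [16]). Indeed, taking potentials three times writes a TT tensor as $\operatorname{curl}^3u$ with $u$ TT. This is a constant multiple of the linearized Cotton tensor of $u$. Extending $u$ with compact support and applying the Cotton operator gives a compactly supported TT extension.

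## IV. ENERGY OF GRAVITATIONAL WAVES

An observer with velocity $v$ relative to the hyperplane of $V$ has the time function

$$\tau=-\Gamma\,v\cdot x+\varepsilon\tau_1+O(\varepsilon^2),\qquad\Gamma=(1-|v|^2)^{-1/2}.$$

The function $\tau_1$ is arbitrary, and the Wang–Yau prescription is to minimize over it. Define

$$I(a)=\int_V|a|^2+\oint\chi^{-1}(a_\nu,a_\nu),\qquad L(a)=\int_V|a|^2+\oint\frac{a_{\nu\nu}^2}{H}.$$

**Theorem 1.** For every $|v|<1$, $E_{\rm WY}=\varepsilon^2E^{(2)}(\tau_1)+O(\varepsilon^3)$. The minimum $Q(V,v)=\min_{\tau_1}E^{(2)}$ exists, and

$$\boxed{\,16\pi\,Q(V,v)=\frac1\Gamma\min_{\operatorname{curl}a=\mathcal E}I(a)+\Gamma\min_{\operatorname{curl}a=\mathcal B+\mathcal E\times v}L(a)\,}\tag{10}$$

where both minima are over potentials and are attained. Thus $Q$ depends only on the linearized Weyl tensor, and it is positive unless that tensor vanishes throughout $V$.

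The proof turns an indefinite form into a sum of squares by a change of frame, as in the arguments of Witten and Nester [17].

*Proof. Step 1: reduction.* At $\varepsilon=0$, the surface $\hat X(S)$ is a linear image of $S$, hence strictly convex, and the matched frame can be taken constant. So the energy is defined for small $\varepsilon$, and $\Sigma=O(\varepsilon^2)$.

Apply a constant boost to the matched frame so that it becomes the Cartesian frame of $V$ at $\varepsilon=0$. Let $(\omega,k)$ be the first-order connection of the boosted frame, and put

$$\kappa=k+\omega\times v,\qquad\operatorname{curl}\kappa=\mathcal B+\mathcal E\times v,\qquad\delta\kappa=\mathcal Ev .$$

The algebra of Appendix A turns Lemma 1 into

$$16\pi E^{(2)}=\Gamma^{-1}q(\omega)+\Gamma\,p(\kappa),\qquad p(\kappa)=q(\kappa)+2\int_V v_i\omega^i\wedge\kappa^j\wedge dx^j.\tag{11}$$

By Eq. (4), the coframe is closed on $S$. At first order, Eq. (5) then says that $\epsilon_{ijl}\omega^j\wedge dx^l$ and $\kappa^j\wedge dx^j$ vanish on $TS$. The spatial part of $\nabla\hat e_0$ is $\varepsilon\Gamma\kappa$ to first order, so the second condition in Eq. (4) gives $\operatorname{tr}_S\kappa=0$. Altogether, on $S$,

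$$\omega_\nu=0,\qquad\operatorname{tr}_S\omega=0,\qquad\kappa|_{TS}\ \text{is symmetric and traceless}.\tag{12}$$

*Step 2: the electric term.* Equation (7) with $\theta=x$, together with Eq. (12), gives $\int_V\operatorname{tr}\omega=0$. Lemma 2 therefore provides a potential $\omega_0=\omega+\nabla\theta$ with $\phi=0$. By Eqs. (7)–(9) and (12),

$$q(\omega_0)=q(\omega)-\oint\chi(\Theta,\Theta),\qquad(\omega_0)_\nu=-\chi\Theta,\qquad\operatorname{tr}_S\omega_0=\operatorname{div}_S\Theta .$$

Hence $q(\omega)=I(\omega_0)$.

Let $N$ be harmonic, with $\nabla N=\Theta'+\phi'\nu$ on $S$. Half the derivative of $I$ at $\omega_0$ along $\nabla^2N$ is

$$\oint[-\chi(\Theta',\Theta)-\phi'\operatorname{div}_S\Theta]-\oint\Theta\cdot(D\phi'-\chi\Theta')=0 .$$

Since $I$ is convex, $\omega_0$ minimizes it. Thus $q(\omega)=\min I$ for every $\tau_1$.

*Step 3: the magnetic term.* Lemma 2 provides a potential $\kappa_0=\kappa+\nabla\beta$ with $\beta=\phi\nu$ on $S$. By Eqs. (7), (9) and (12),

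$$q(\kappa_0)=q(\kappa)-2\int_V\beta\cdot\mathcal Ev-\oint H\phi^2 .$$

The second term of $p$ changes by $2\int_V v_i\omega^i\wedge d(\beta_jdx^j)=2\int_V\beta\cdot\mathcal Ev$. There is no boundary term because $\beta$ is normal. Moreover, the second term of $p$ vanishes for the symmetric tensor $\kappa_0$. Since $(\kappa_0)_{\nu\nu}=-\operatorname{tr}_S\kappa_0=-H\phi$,

$$p(\kappa)=q(\kappa_0)+\oint H\phi^2=L(\kappa_0).$$

*Step 4: the time function.* Replace $\tau_1$ by $\tau_1+\psi$. The frame changes by a rotation $\varepsilon\theta$ and a boost $\varepsilon b$. So $\kappa$ changes by $\nabla\beta'$, where $\beta'=b+\theta\times v$, and $\hat e^0$ changes by $-\varepsilon\Gamma\beta'_jdx^j$.

Since $\hat e^0|_{TS}=d\tau$, the tangential part of $\beta'$ is $-D\psi/\Gamma$. The corrections in Step 3 are normal on $S$. Hence $\kappa_0$ changes by $\nabla^2N$, where $N$ is harmonic with boundary value $u=-\psi/\Gamma$. By Lemma 2, $\kappa_0$ runs over all potentials as $\tau_1$ varies.

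It remains to see that the infimum of $L$ is attained. Equations (7)–(9) give

$$L(\nabla^2N)=\oint\Big[\frac{(\Delta_Su)^2}H-\chi(Du,Du)\Big]\ge0,\tag{13}$$

which is the inequality found in Ref. [11]. The term of $L(\kappa_0+\nabla^2N)$ that is linear in $N$ equals

$$2\oint\Big[\kappa_0(Du,\nu)+\frac{\operatorname{tr}_S\kappa_0}H\Delta_Su-u\,\mathcal E(v,\nu)\Big].$$

As $L\ge0$, this term vanishes on the kernel of the form (13). That form defines a self-adjoint elliptic operator of fourth order, so the Fredholm alternative gives a smooth minimizer.

Finally, $Q=0$ forces both minimizers to vanish, and then $\mathcal E=\mathcal B=0$. ∎

For an observer at rest, Eq. (10) treats $\mathcal E$ and $\mathcal B$ differently only through its surface terms. We define the energy of GWs by keeping the volume terms:

$$E_{\rm GW}(V)=\frac1{16\pi}\inf\int_V(|\omega|^2+|k|^2),\tag{14}$$

where $\omega$ and $k$ now range over the potentials of $\mathcal E$ and $\mathcal B$. This quantity is gauge invariant and involves no averaging. It is also invariant under duality rotations of $(\mathcal E,\mathcal B)$.

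**Theorem 2.** The energy (14) has the following properties.

(a) $0\le E_{\rm GW}(V)\le Q(V,0)$, and $E_{\rm GW}(V)=0$ only if $\mathcal E=\mathcal B=0$ on $V$.

(b) If $V_1,\dots,V_m\subset V$ have disjoint interiors, then $\sum_iE_{\rm GW}(V_i)\le E_{\rm GW}(V)$.

(c) If $V'$ lies in a parallel hyperplane and in the domain of dependence of $V$, then $E_{\rm GW}(V')\le E_{\rm GW}(V)$.

(d) Let $h$ be a smooth TT wave on $\mathbb R^3$ with $\dot h,\nabla h\in L^2$. If $V_j$ increase to $\mathbb R^3$, then $E_{\rm GW}(V_j)$ tends to the second-order ADM energy $\frac1{64\pi}\int(|\dot h|^2+|\nabla h|^2)$.

(e) Let $h_j$ be TT waves for which $\dot h_j$ and $\operatorname{curl}h_j$ are uniformly bounded on $V$ and tend weakly to zero. Then

$$E_{\rm GW}(V)-\frac1{64\pi}\int_V(|\dot h_j|^2+|\operatorname{curl}h_j|^2)\to0 .$$

*Proof.* (a) The inequalities are immediate. If potentials tend to zero in $L^2$, their fixed curls vanish as distributions.

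(b) Restrict the potentials to each $V_i$.

(c) The Bianchi identities are $\dot{\mathcal E}=\operatorname{curl}\mathcal B$ and $\dot{\mathcal B}=-\operatorname{curl}\mathcal E$. So $\omega+\int_0^t\mathcal B$ and $k-\int_0^t\mathcal E$ are potentials at time $t$. They satisfy $\dot\omega=\operatorname{curl}k$ and $\dot k=-\operatorname{curl}\omega$. For each value of the second index they form a Maxwell field. Apply the Maxwell energy inequality and take the infimum.

(d) The potentials $\frac12\operatorname{curl}h$ and $\frac12\dot h$ give the upper bound. Nearly minimizing potentials on $V_j$, extended by zero, have a weakly convergent subsequence in $L^2(\mathbb R^3)$. The limit differs from those two potentials by $L^2$ fields with zero curl and divergence, and such fields vanish. Lower semicontinuity of the norm gives the lower bound.

(e) Let $a_j$ be either potential, and let $\Pi$ project onto the $L^2$ closure of the harmonic Hessians. Minimization lowers $\|a_j\|^2$ by $\|\Pi a_j\|^2=\int_V a_j\cdot\Pi a_j$. The fields $\Pi a_j$ are harmonic and tend weakly to zero, so they tend to zero locally uniformly in the interior. A boundary collar of width $d$ contributes $O(d^{1/2})$, uniformly in $j$. Hence $\|\Pi a_j\|\to0$. ∎

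For a travelling plane wave $|\operatorname{curl}h|=|\dot h|$. Part (e) therefore establishes Eq. (1) as the short-wavelength limit of $E_{\rm GW}$.

## V. CALCULATIONS IN AND BEYOND PERTURBATION THEORY

### A. Balls

Take the unit ball and $v=0$. Let $Y_{\ell m}$ be real orthonormal spherical harmonics and $\Lambda=\ell(\ell+1)$. For a TT potential $a$, put

$$A[a]=\oint a_{\nu\nu}Y_{\ell m},\qquad B[a]=\oint a_\nu\cdot DY_{\ell m}.$$

The Hessians $b=\nabla^2(r^\ell Y_{\ell m})$, $\ell\ge2$, are mutually orthogonal for the bilinear forms of $I$ and $L$. Equations (7)–(9) give

$$I(b)=\ell^2(\Lambda-2),\quad I(a,b)=\ell(A+B),\quad L(b)=\tfrac12\Lambda(\Lambda-2),\quad L(a,b)=\tfrac12\Lambda A+B .$$

Hence, for any potentials $\omega,k$ and at any wavelength,

$$16\pi Q=I(\omega)+L(k)-\sum_{\ell\ge2,\,m}\left[\frac{(A[\omega]+B[\omega])^2}{\Lambda-2}+\frac{(\Lambda A[k]+2B[k])^2}{2\Lambda(\Lambda-2)}\right].\tag{15}$$

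As a check of Theorem 1, take constant $\mathcal E,\mathcal B$ and arbitrary $v$. A constant symmetric traceless tensor $C$ and the tensor $\frac12\epsilon_{ijl}w_l$ have the respective potentials

$$a_{ij}=-\tfrac13x_l(\epsilon_{ilm}C_{mj}+\epsilon_{jlm}C_{mi}),\qquad a'_{ij}=\tfrac3{10}\big(x_iw_j+x_jw_i-\tfrac23\,x\cdot w\,\delta_{ij}\big).$$

By rotational symmetry and parity, these are orthogonal to each other and to all harmonic Hessians. They are therefore minimizers. Direct integration gives

$$\int_V|a|^2=L(a)=\frac{8\pi}{45}|C|^2,\qquad I(a)=\frac{4\pi}{15}|C|^2,\qquad L(a')=\frac{4\pi}{15}|w|^2 .$$

The tensor $\mathcal B+\mathcal E\times v$ splits into these two types, with $w=\mathcal Ev$ and

$$|C|^2+\tfrac32|w|^2=|\mathcal B|^2+2\,\mathcal B\cdot(\mathcal E\times v)+|v|^2|\mathcal E|^2 .$$

The potentials of Lemma 2 can be chosen to depend continuously on the curvature. Rescaling then gives, for any smooth field and a ball of radius $r$,

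$$Q=\frac{r^5}{90}\Big\{\Gamma\big[|\mathcal E|^2+|\mathcal B|^2+2\,\mathcal B\cdot(\mathcal E\times v)\big]+\frac{|\mathcal E|^2}{2\Gamma}\Big\}+O(r^6).$$

This agrees with the small-sphere limit of Ref. [9], including its extra term and its dependence on the observer. At $v=0$ the extra term is exactly the surface term of $I$. The wave energy has the pure Bel–Robinson limit

$$E_{\rm GW}=\frac{r^5}{90}(|\mathcal E|^2+|\mathcal B|^2)+O(r^6).$$

### B. Short waves

We now consider exact vacuum data of frequency $\lambda\to\infty$ whose curvature is bounded but does not tend to zero:

$$\begin{aligned}\gamma_\lambda&=\delta+\lambda^{-2}[f(x,\lambda\varphi)+s(x)]+r_\lambda,\qquad \|r_\lambda\|_{C^j}=o(\lambda^{j-2})\ \ (j=0,1,2),\\ K_\lambda&=-\tfrac12\lambda^{-1}|\nabla\varphi|\,f'(x,\lambda\varphi)+o(\lambda^{-1})\quad\text{uniformly}.\end{aligned}\tag{16}$$

Here $f,s,\varphi$ are smooth. The profile $f(x,\vartheta)$ is symmetric, traceless and periodic in $\vartheta$ with zero mean, and $f\nabla\varphi=0$. A prime denotes $\partial_\vartheta$, and $\langle\cdot\rangle$ is the mean over $\vartheta$. We assume that $\nabla\varphi\ne0$ on $V$ and that $\varphi|_S$ has finitely many critical points.

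Let $\xi$ be a unit tangent to the curves $\varphi=\text{const}$ on $S$. The physical Gauss curvature of $S$ is $\mathcal K-\frac12|D\varphi|^2f''_{\xi\xi}+o(1)$. So that the reference embedding exists, we assume

$$\inf_{x,\vartheta}\big(\mathcal K-\tfrac12|D\varphi|^2f''_{\xi\xi}\big)>0.\tag{17}$$

**Theorem 3.** Let $E_\lambda$ be the infimum of $E_{\rm WY}(\tau)$ over $\|\tau\|_{C^2}\le C_0/\lambda$. For every sufficiently large fixed $C_0$,

$$\lim_{\lambda\to\infty}\lambda^2E_\lambda=E_{\rm I}+E_{\rm S},\tag{18}$$

where

$$E_{\rm I}=\frac1{32\pi}\int_V|\nabla\varphi|^2\langle|f'|^2\rangle,\qquad E_{\rm S}=\frac1{64\pi}\oint\frac{|D\varphi|^2\langle(f'_{\xi\xi})^2\rangle}{\chi_{\xi\xi}} .$$

The Brown–York energy has the same limit. For $\tau=0$, the limit exceeds (18) by $\frac1{64\pi}\oint|\nabla\varphi|^2\langle(f'_{\nu\nu})^2\rangle/H$.

The proof is in Appendices B and C. The term $E_{\rm I}$ is the Isaacson energy. The excess $E_{\rm S}$ arises because the reference surface must corrugate in order to reproduce the oscillating metric.

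Exact plane waves satisfy Eq. (16). Take $\varphi=z$, $u=z-t$, a traceless $2\times2$ profile $f(\vartheta)$, and

$$g=-dt^2+dz^2+\Omega(u)^2\,G_{AB}\,dx^Adx^B,\qquad G=\exp[\lambda^{-2}f(\lambda u)].$$

The vacuum equation is $\Omega_{uu}=-\frac18\operatorname{tr}[(G^{-1}G_u)^2]\,\Omega$. With $\Omega(0)=1$ and $\Omega_u(0)=0$, it gives $\Omega=1-\frac1{16}\lambda^{-2}\langle|f'|^2\rangle u^2$ up to an error that is $O(\lambda^{-3})$ in $C^1$ and $O(\lambda^{-2})$ in $C^2$.

Let $R$ and $dl$ be the radius of curvature and arc length of the cross-section $z=\text{const}$ of $S$. Meusnier's formula gives $\chi_{\xi\xi}=|Dz|/R$, and the area element is $dz\,dl/|Dz|$. Thus

$$E_{\rm S}=\frac1{64\pi}\int dz\oint\langle(f'_{\xi\xi})^2\rangle\,R\,dl .$$

The average of $(f'_{\xi\xi})^2$ over the directions $\xi$ is $\frac14|f'|^2$, and a circle has $\oint R\,dl=2\,\text{Area}$. So for a round sphere and any polarization,

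$$\boxed{\ \lim_{\lambda\to\infty}\frac{\lambda^2E_\lambda}{E_{\rm I}}=\frac54\ }\tag{19}$$

The choice $\tau=0$, which is the observer at rest of Ref. [8], adds $1/10$ and gives $27/20$.

For circular polarization and any convex $S$,

$$\frac{E_{\rm S}}{E_{\rm I}}=\frac1{8|V|}\int dz\oint R\,dl\ \ge\ \frac14,$$

with equality exactly when every cross-section is a circle. This follows from the planar Heintze–Karcher inequality $\oint R\,dl\ge2\,\text{Area}$ [18], for which equality characterizes circles. For an ellipsoid with transverse semi-axes $a,b$, the ratio is $(3a^4+2a^2b^2+3b^4)/(32a^2b^2)$, which is unbounded. No constant normalization can therefore remove the excess.

## VI. CONCLUSIONS

The second-order Wang–Yau energy of a convex region is the positive, gauge-invariant expression (10). It extends the known small-sphere limit to finite regions of any strictly convex shape and to all wavelengths.

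The full energy of a wave crossing the boundary is not the Isaacson energy, even at arbitrarily short wavelength. The proposal of Ref. [8] is realized by the volume part (14), which is superadditive and causal and has the expected small-region, large-region and short-wave limits.

Theorems 1 and 2 are second-order statements for regions that lie in a hyperplane of the background. Theorem 3 is nonlinear, but concerns observers asymptotically at rest. We have not defined $E_{\rm GW}$ beyond second order or treated curved backgrounds.

## APPENDIX A: BOOST OF THE SPARLING FORM

Take the velocity along $z$, with magnitude $v$, so that $\hat e_0=\Gamma(e_0+ve_3)$ and $\hat e_3=\Gamma(e_3+ve_0)$. On the background slice, $\hat e^0=-\Gamma v\,dz$ and $\hat e^i=(dx,dy,\Gamma dz)$. The first-order connection forms are

$$\hat k^i=(\Gamma\kappa^1,\Gamma\kappa^2,\kappa^3),\qquad\hat\omega^i=(\Gamma^{-1}\omega^1-\Gamma v\kappa^2,\ \Gamma^{-1}\omega^2+\Gamma v\kappa^1,\ \omega^3).$$

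Omitting wedge signs, the 2-forms multiplying $dx$, $dy$ and $dz$ in Eq. (6) are

$$\begin{aligned}\hat\omega^2\hat\omega^3+\hat k^2\hat k^3&=\Gamma^{-1}\omega^2\omega^3+\Gamma\kappa^2\kappa^3-\Gamma v\,\omega^3\kappa^1,\\ \hat\omega^3\hat\omega^1+\hat k^3\hat k^1&=\Gamma^{-1}\omega^3\omega^1+\Gamma\kappa^3\kappa^1-\Gamma v\,\omega^3\kappa^2,\\ \Gamma(\hat\omega^1\hat\omega^2+\hat k^1\hat k^2-v\,\hat\omega^i\hat k^i)&=\Gamma^{-1}\omega^1\omega^2+\Gamma\kappa^1\kappa^2-\Gamma v\,\omega^3\kappa^3 .\end{aligned}$$

Since $\int_V\epsilon_{ijl}\,a^i\wedge a^j\wedge dx^l=-q(a)$, Eq. (11) follows.

## APPENDIX B: THE REFERENCE ENERGY OF A SHORT WAVE

**A stability estimate.** Any subset $U$ of diameter at most $d$ in a smooth convex surface satisfies $\int_UH\le Cd$. Indeed, the outward normal segments of length $d$ over $U$ are disjoint. They fill a volume of at least $\frac12d^2\int_UH$, and they lie in a ball of radius $2d$.

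Let $\sigma_0,\sigma_1$ be uniformly close to $\sigma$, with positive curvature along the segment joining them. Suppose $|\sigma_1-\sigma_0|\le\eta_1$ everywhere, and $|\sigma_1-\sigma_0|\le\eta_2$ outside a fixed number of discs of radius $d$. On a convex surface $P$ is positive with trace $H$. Integrating Eq. (2) along the segment therefore gives

$$|M(\sigma_1)-M(\sigma_0)|\le C(\eta_2+d\,\eta_1).\tag{B1}$$

**Lemma 3.** Let $\sigma_\lambda=\sigma+\lambda^{-2}(f|_{TS}+s)+r_\lambda$, with $f,r_\lambda$ as in Eqs. (16) and (17), and with $s$ any smooth symmetric tensor on $S$. Then

$$M(\sigma_\lambda)=M(\sigma)+\lambda^{-2}\Big[\frac12\oint P\cdot s+8\pi E_{\rm S}\Big]+o(\lambda^{-2}).$$

*Proof.* We build an approximate embedding by a corrugation of Nash type [19]. Let $0\le\zeta\le1$ be smooth, zero near the critical points of $\varphi|_S$, and equal to one outside discs of radius $d$ about them. Put $F=\zeta f_{\xi\xi}/(2\chi_{\xi\xi})$. The tensor

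$$\zeta f|_{TS}-2F\chi-(F'^2-\langle F'^2\rangle)\,d\varphi^2$$

has zero mean and zero $\xi\xi$ component. It therefore equals $Y'\otimes d\varphi+d\varphi\otimes Y'$ for a smooth periodic tangent field $Y(x,\vartheta)$. Choose $Z:S\to\mathbb R^3$ with

$$2\,dx\cdot dZ=s-\langle F'^2\rangle\,d\varphi^2 .$$

Such a $Z$ is obtained by differentiating a smooth family of isometric embeddings. Define

$$W=\lambda^{-2}[F(x,\lambda\varphi)\,\nu+Z]+\lambda^{-3}Y(x,\lambda\varphi).$$

The surface $x+W$ has metric $\tilde\sigma_\lambda=\sigma+\lambda^{-2}(\zeta f|_{TS}+s)$, up to an error that is $O(\lambda^{j-3})$ in $C^j$.

Along the segment from $\sigma_\lambda$ to $\tilde\sigma_\lambda$, the Gauss curvature is $\mathcal K-\frac c2|D\varphi|^2f''_{\xi\xi}+o(1)$ with $0\le c\le1$. This is positive by Eq. (17). Hence $x+W$ is the convex embedding of $\tilde\sigma_\lambda$, and Eq. (B1) gives

$$|M(\sigma_\lambda)-M(\tilde\sigma_\lambda)|\le\lambda^{-2}(Cd+o(1)).$$

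For $0\le\mu\le1$, the surface $x+\mu W$ has second fundamental form $\chi-\mu F''d\varphi^2+O(\lambda^{-1})$. Its normal and metric differ from those of $S$ by $O(\lambda^{-1})$. By Eq. (2), its total mean curvature obeys

$$\lambda^2\frac{dM}{d\mu}=2\oint\big(\mathcal K-\mu F''|D\varphi|^2\chi_{\xi\xi}\big)(F+Z\cdot\nu)+O(\lambda^{-1}).$$

Since $D\varphi\ne0$ almost everywhere, the oscillating factors may be averaged as $\lambda\to\infty$. Integration in $\mu$ gives

$$\lambda^2[M(\tilde\sigma_\lambda)-M(\sigma)]\to2\oint\mathcal K\,Z\cdot\nu+\oint|D\varphi|^2\chi_{\xi\xi}\langle F'^2\rangle .$$

Apply Eq. (2) to $Z$, and use $P(D\varphi,D\varphi)=|D\varphi|^2\chi_{\xi\xi}$. The limit becomes

$$\frac12\oint P\cdot s+\frac12\oint|D\varphi|^2\chi_{\xi\xi}\langle F'^2\rangle .$$

As $d\to0$, the last term tends to $8\pi E_{\rm S}$. ∎

## APPENDIX C: PROOF OF THEOREM 3

**The Brown–York energy.** For a 3-metric with scalar curvature $\mathcal R$ and Einstein tensor $\mathcal G$,

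$$\delta\Big(\int_V\mathcal R+2\oint H\Big)=-\int_V\mathcal G\cdot\delta\gamma+\oint P\cdot\delta\sigma .$$

Integrate this along $\delta+\mu(\gamma_\lambda-\delta)$, $0\le\mu\le1$. On this path $\mathcal G=-\frac12\mu|\nabla\varphi|^2f''+o(1)$, and $P$ changes by $O(\lambda^{-1})$. Averaging the oscillations gives

$$\int_V\mathcal R_\lambda+2\oint H_\lambda=2M(\sigma)+\lambda^{-2}\Big[\oint P\cdot s-8\pi E_{\rm I}\Big]+o(\lambda^{-2}).$$

The Hamiltonian constraint gives $\int_V\mathcal R_\lambda=8\pi E_{\rm I}\lambda^{-2}+o(\lambda^{-2})$. With Lemma 3,

$$\frac1{8\pi}\Big[M(\sigma_\lambda)-\oint H_\lambda\Big]=\lambda^{-2}(E_{\rm I}+E_{\rm S})+o(\lambda^{-2}).\tag{C1}$$

**Dependence on the time function.** Write $\tau=u/\lambda$ with $\|u\|_{C^2}\le C_0$. For a fixed smooth $u$, Lemma 3 with $s$ replaced by $s+du^2$ gives

$$M(\sigma_\lambda+d\tau^2)=M(\sigma_\lambda)+\tfrac12\lambda^{-2}\oint P(Du,Du)+o(\lambda^{-2}).$$

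The error is uniform in $u$. Indeed, these functions form a precompact set in $C^1$, so Eq. (B1) reduces the claim to a finite net. That estimate applies because, by the Gauss equation for graphs, the metrics $\sigma_\lambda+\lambda^{-2}[(1-\mu)du_1^2+\mu\,du_2^2]$ have the curvature of $\sigma_\lambda$ up to $O(\lambda^{-2})$.

On the physical surface write $\check n=\cosh\alpha\,\nu+\sinh\alpha\,n$. Then, with all quantities taken in the physical metric,

$$\oint\mathfrak h=\oint\big[J(H_\lambda\cosh\alpha+\operatorname{tr}_SK_\lambda\sinh\alpha)+K_\lambda(D\tau,\nu)-\alpha\,\Delta_S\tau\big].$$

The condition on $\check u$ gives $\alpha=(\Delta_S\tau-\operatorname{tr}_SK_\lambda)/H+O(\lambda^{-2})$. Expanding and using Eq. (C1), we obtain, uniformly in $u$,

$$16\pi(\lambda^2E_{\rm WY}-E_{\rm I}-E_{\rm S})=\oint\Big[\frac{(\Delta_Su-\lambda\operatorname{tr}_SK_\lambda)^2}H-\chi(Du,Du)-2\lambda K_\lambda(Du,\nu)\Big]+o(1).\tag{C2}$$

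Here $\lambda\operatorname{tr}_SK_\lambda=\frac12|\nabla\varphi|f'_{\nu\nu}+o(1)$. Setting $u=0$ proves the last assertion of the theorem.

**Lower bound.** Any sequence $u_\lambda$ in our class has a subsequence converging in $C^1$ and weakly in $H^2$ to some $u$. On $S$, $\lambda K_\lambda$ tends weakly to zero. By lower semicontinuity, the lower limit of the right side of Eq. (C2) is at least the form (13) evaluated on $u$. That form is nonnegative on $H^2$ by density.

**Upper bound.** With $\zeta$ as in Appendix B, choose a smooth periodic $U(x,\vartheta)$ such that

$$U'=\frac{\zeta|\nabla\varphi|f_{\nu\nu}}{2|D\varphi|^2},$$

and put $u_\lambda=\lambda^{-2}U(x,\lambda\varphi)$. Then $u_\lambda\to0$ in $C^1$, and its Hessian is $U''d\varphi^2+O(\lambda^{-1})$. For large $\lambda$ this is bounded by a constant independent of $d$, which fixes the required size of $C_0$. Moreover,

$$\Delta_Su_\lambda-\lambda\operatorname{tr}_SK_\lambda=\tfrac12(\zeta-1)|\nabla\varphi|f'_{\nu\nu}+o(1).$$

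The upper limit of the right side of Eq. (C2) is therefore $O(d^2)$. Letting $d\to0$ proves Eq. (18). ∎
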